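\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Bip}{\mathsf{Bip}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Prescribed Domain Problem]
      {The Prescribed Domain Problem for Sectorial Operators\\ in Banach Spaces}
\author{Claude}
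\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding, from the two norms alone, whether a dense
inclusion $X_1\hookrightarrow X_0$ of Banach spaces is the domain of a semigroup
generator, or the square root domain of an operator that is sectorial, has bounded
imaginary powers, or has a bounded $H_\infty$-calculus. None of these four properties
has a Borel criterion, even when $X_0$ and $X_1$ are isometric and superreflexive.
Up to a direct summand, however, each is equivalent to a linear approximation property
of the two norms. For reflexive function lattices the last two hold exactly when
$X_1$ is a weighted copy of $X_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The weak formulation of an evolution equation supplies a pivot space and an energy
space. Methods based on fractional powers become available once the energy space is
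known to be the domain of the square root of a sectorial operator. Every dense
inclusion of Hilbert spaces arises in this way, by polar decomposition, but for Banach
spaces this is false. The operator theory involved can be found in McIntosh
\cite{McIn} and Haase \cite{Haas}.

A \emph{couple} $\vec X=(X_0,X_1)$ consists of two complex Banach spaces with a dense
continuous inclusion $X_1\hookrightarrow X_0$. Put
$\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$. We call a closed, densely defined operator
$A$ in $X_0$ \emph{sectorial} if, for some $0<\omega<\pi$, its spectrum lies in
$\Sigma_\omega$ and
\begin{equation}\label{eq:sect}
 \sup_{\lambda\notin\Sigma_\omega}\|\lambda(\lambda-A)^{-1}\|<\infty .
\end{equation}
In particular $A$ is invertible. The infimum of these $\omega$ is the \emph{angle} of
$A$. The operator has \emph{bounded imaginary powers} if $A^{it}$ is bounded for all
real $t$. It has a \emph{bounded $H_\infty$-calculus} if
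$\|f(A)\|\le C\|f\|_\infty$ for all bounded holomorphic $f$ on some such sector.
We write $\vec X\in\Sec$ if
\begin{equation}\label{eq:root}
 X_1=\cD(A^{1/2})
\end{equation}
for a sectorial $A$. We write $\vec X\in\Bip$, respectively $\vec X\in\Hol$, if $A$
can be chosen with bounded imaginary powers, respectively with a bounded
$H_\infty$-calculus. Finally, $\vec X\in\Gen$ means that $X_1$ is the domain of the
generator of a $C_0$-semigroup on $X_0$. Then
$\Hol\subset\Bip\subset\Sec\subset\Gen$.

The question of which domains can be prescribed goes back, for generators, to Lions
\cite{Lion}; cf.\ the account in \cite[Section 1.1]{ShSh}. Two necessary conditions
are classical: $X_0$ and $X_1$ must be isomorphic, and the couple must be
quasi-linearizable in the sense of Peetre, cf.\ \cite[Section 1.8.4]{Trie}. The closest
earlier work is that of Shakhmurov and Shahmurov \cite{ShSh}. They show that a separable
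space is Hilbertian if all its dense nuclear self-copies are square root domains. They
also recognize the Hilbert triples that admit a compatible generator with bounded
imaginary powers, and they give a test for \eqref{eq:root} in terms of resolvents.
As Problem 1 in Section 11 of \cite{ShSh} they ask for characterizations of $\Sec$,
$\Bip$, and $\Hol$ in terms of the two norms alone.

This paper answers that question, for these three classes and for $\Gen$. The answer
has a positive and a negative part.

Theorem \ref{thm:summand} characterizes the direct summands of the couples in each
class. The criteria concern the convergence of four series formed from a dyadic
decomposition of the identity. They are linear and involve no spectral condition. For
$\Gen$ and $\Sec$ the two criteria coincide, and for separable reflexive spaces they
reduce to an explicit inequality, cf.\ Corollary \ref{cor:ineq}. The model for this
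result is the theorem of Pe\l czy\'nski \cite{Pelc} and Johnson, Rosenthal, Zippin
\cite{JRZ} on the bounded approximation property, together with its unconditional
version in \cite{PeWo}. For retracts of couples in general see \cite{PeNi}.

Theorem \ref{thm:main} shows that the direct summand cannot be removed: for none of the
four classes is membership a Borel property of the pair of norms. This is how we make
the words ``in terms of the two norms alone'' precise. It excludes every criterion
built, with countable quantifiers, from inequalities between norms of finitely many
vectors. It does not exclude tests that ask for the existence of an operator, such as
the definition itself. The classical obstructions play no role, since our couples are
quasi-linearizable and consist of two isometric superreflexive spaces. Reductions to
the set of ill-founded trees are a standard tool in Banach space theory, cf.\ Bossard
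\cite{Boss} and, for complemented subspaces, Beanland, Braga \cite{BeBr}. The main
additional ingredient here is a summand of a couple in $\Hol$ whose norms force any
realizing operator with bounded imaginary powers to have too large an angle.

In Section \ref{sec6} we turn to couples of reflexive function lattices. There $\Bip$
and $\Hol$ coincide and can be described completely, whereas $\Sec$ and $\Gen$ still
have no Borel criterion.

\section{Banach couples, functional calculus, and codes}\label{sec2}

\subsection{Couples and their summands}

We write $\|\cdot\|_a$ for the norm of $X_a$ and $\|\cdot\|_{a\to b}$ for the norm of
$\cL(X_a,X_b)$. A \emph{morphism} $\vec X\to\vec Y$ is an element of $\cL(X_0,Y_0)$
that maps $X_1$ into $Y_1$. The four classes are invariant under isomorphisms.
We call $\vec X$ a \emph{summand} of $\vec Y$ if there are morphisms
$J:\vec X\to\vec Y$ and $R:\vec Y\to\vec X$ with $RJ=1$. Then
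$\vec Y\cong\vec X\oplus\vec X'$ with $X_a'=Y_a\cap\ker R$. Sums of couples are formed
for $a=0$ and $a=1$ separately, and finite direct sums carry the $\ell_2$-norm.

\subsection{Sectorial operators}

The following facts are standard, cf.\ \cite{Haas}. If $A$ is sectorial, then
$B=A^{1/2}$ is sectorial of angle less than $\pi/2$, and it inherits bounded imaginary
powers or a bounded $H_\infty$-calculus from $A$. Conversely, if $B$ has angle zero,
then $A=B^2$ is sectorial with $A^{1/2}=B$. It inherits bounded imaginary powers, or a
calculus on all sectors, from $B$. We therefore work with $B$ and $X_1=\cD(B)$. Bounded
imaginary powers form a $C_0$-group and so grow at most exponentially.

Suppose $\omega$ exceeds the angle of $B$, and $g$ is holomorphic on a sector larger
than $\Sigma_\omega$, with power decay at $0$ and $\infty$. The Dunford integral gives
\begin{equation}\label{eq:dunford}
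 \|g(B/\tau)\|\le C\int_{\partial\Sigma_\omega}|g(z)|\,\frac{|dz|}{|z|}
 \qquad\forall\;\tau>0 .
\end{equation}

If $\vec X\in\Gen$, a shift of the generator yields an invertible $B$ with
$\cD(B)=X_1$ for which $P=r(r+B)^{-1}$ is bounded uniformly in $r>0$. Hence
\begin{equation}\label{eq:ql}
 \|P\|_{0\to0}+\|P\|_{1\to1}+r^{-1}\|P\|_{0\to1}+r\,\|1-P\|_{1\to0}\le C ,
\end{equation}
and $P\to1$ strongly on $X_1$ as $r\to\infty$. The existence, for all $r\ge 1$, of some
operator $P$ satisfying \eqref{eq:ql} is what is meant by quasi-linearizability.

\subsection{Codes and trees}

A \emph{code} is a pair of norms on the space $c_{00}$ of finitely supported sequences.
Codes carry the topology of pointwise convergence on the vectors with coordinates in
$\mathbb Q+i\mathbb Q$. A code \emph{represents} $\vec X$ if $c_{00}$ can be identified
with a dense subspace of $X_1$ in such a way that the two norms become $\|\cdot\|_0$ and
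$\|\cdot\|_1$. Every couple of separable infinite-dimensional spaces has a code.

A \emph{tree} is a subset $\cT$ of the set $\N^{<\N}$ of finite sequences that is closed
under taking initial segments. We write $|s|$ for the length of $s\in\N^{<\N}$. Trees
form a closed subset of $\{0,1\}^{\N^{<\N}}$. A tree is \emph{ill-founded} if it has an
infinite branch, and \emph{well-founded} otherwise. The ill-founded trees form a
complete analytic set, which in particular is not Borel \cite[Theorem 27.1]{Kech}.

\section{Summands of domain couples}\label{sec3}

\begin{definition}\label{def:res}
A \emph{dyadic resolution} of $\vec X$ is a sequence $\Delta_k\in\cL(X_0,X_1)$,
$k\ge0$, such that $\sum_k\Delta_kx=x$ in $X_0$ for all $x\in X_0$, and such that
\begin{equation}\label{eq:series}
 \sum_{k=0}^\infty\sigma_k\,2^{k(a-b)}\Delta_kx\quad\text{converges in }X_b
 \qquad\forall\;a,b\in\{0,1\},\ x\in X_a,
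\end{equation}
for $\sigma_k\equiv1$. It is \emph{circular} if the convergence is uniform over the
sequences $\sigma_k=\zeta^k$, $|\zeta|=1$. It is \emph{unconditional} if the convergence
is uniform over all sequences with $|\sigma_k|\le1$.
\end{definition}

\begin{theorem}\label{thm:summand}
Let $\vec X$ be a couple.
\begin{itemize}
\item[a)] The following are equivalent:
 \begin{itemize}
 \item[i)] $\vec X$ is a summand of a couple in $\Sec$;
 \item[ii)] $\vec X$ is a summand of a couple in $\Gen$;
 \item[iii)] there are operators $P_k$, $k\ge0$, that satisfy \eqref{eq:ql} with
  $r=2^k$ and a fixed $C$, and that converge to $1$ strongly on $X_1$;
 \item[iv)] $\vec X$ has a dyadic resolution.
 \end{itemize}
\item[b)] $\vec X$ is a summand of a couple in $\Bip$ if and only if it has a circular
 dyadic resolution.
\item[c)] $\vec X$ is a summand of a couple in $\Hol$ if and only if it has an
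 unconditional dyadic resolution.
\end{itemize}
\end{theorem}

The proof is organized as follows. Property iii) and the three kinds of resolutions
pass to summands: replace $P_k$ by $RP_kJ$ and $\Delta_k$ by $R\Delta_kJ$. In view of
\eqref{eq:ql}, this gives i)$\Rightarrow$ii)$\Rightarrow$iii). Proposition
\ref{prop:tele} proves iii)$\Rightarrow$iv), and Proposition \ref{prop:nec} proves the
necessity in b) and c). Proposition \ref{prop:suff} gives the three converse statements.

\begin{proposition}\label{prop:tele}
Property {\rm iii)} implies the existence of a dyadic resolution.
\end{proposition}
\begin{proof}
The operators $U_k=1-(1-P_k)^2$ also satisfy iii). For $v\in X_1$,
$$2^k\|(1-U_k)v\|_0\le C\|(1-P_k)v\|_1\longrightarrow0 .$$
For $x\in X_0$, density and the uniform bounds give $U_kx\to x$ in $X_0$ and
$2^{-k}\|U_kx\|_1\to0$. Put $U_k=0$ for $k<0$ and $D_k=U_k-U_{k-1}$. Then
$2^{k(a-b)}D_kx\to0$ in $X_b$ for $x\in X_a$. Now define
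$$\Delta_k=-2D_k+5D_{k-1}-2D_{k-2},\qquad c(\rho)=-2+5\rho-2\rho^2 .$$
We have
$$\sum_{k=0}^n\rho^k\Delta_k=c(\rho)\sum_{k=0}^{n-2}\rho^kD_k
  +(5\rho-2)\rho^{n-1}D_{n-1}-2\rho^nD_n .$$
Since $c(1)=1$ and $c(2)=c(\frac12)=0$, all requirements follow.
\end{proof}

\begin{proposition}\label{prop:nec}
A couple in $\Bip$ has a circular dyadic resolution, and a couple in $\Hol$ has an
unconditional one.
\end{proposition}
\begin{proof}
Let $X_1=\cD(B)$ with $B=A^{1/2}$. Put
$$\varphi(z)=\pi^{-1/2}\int_0^\infty e^{-(s+\log z)^2}ds,\qquad
  \psi(z)=\varphi(z)-\varphi(2z).$$
These are entire functions of $\log z$. As long as $\im\log z$ stays bounded, $\varphi$
vanishes to infinite order at $\infty$ and $1-\varphi$ does so at $0$. Define
$\Delta_0=\varphi(B)$ and $\Delta_k=\psi(2^{-k}B)$ for $k\ge1$. They map $X_0$ to
$X_1$, and their partial sums are $\varphi(2^{-n}B)$. Applying \eqref{eq:dunford} to
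$\varphi(z)-(1+z)^{-1}$ and to $(1-\varphi(z))/z$ shows that the partial sums are
uniformly bounded and converge to $1$ on $\cD(B)$, hence on $X_0$.

With $g(z)=z^{b-a}\psi(z)$ we have $B^b\,2^{k(a-b)}\Delta_kB^{-a}=g(2^{-k}B)$ for
$k\ge1$. For $x\in\cD(B)$, \eqref{eq:dunford} gives
$\|g(2^{-k}B)x\|_0\le C2^{-k}\|Bx\|_0$. By density it is thus enough to bound
\begin{equation}\label{eq:partial}
 \sum_{k=1}^n\sigma_k\,g(2^{-k}B)
\end{equation}
in $\cL(X_0)$, uniformly in $n$ and the admissible $\sigma$. For a bounded
$H_\infty$-calculus this is immediate, as $\sum_k|g(2^{-k}z)|$ is bounded on sectors.

Assume that $B$ has bounded imaginary powers. Let $\sigma_k=2^{ikt}$, where
$0\le t\le\theta:=2\pi/\log2$, and put
$$G_t(z)=\sum_{k\in\Z}2^{ikt}g(2^{-k}z).$$
As a function of $\log z$, $z^{-it}G_t(z)$ is entire, has period $\log2$, and is bounded
on each horizontal strip uniformly in $t$. Therefore
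$$G_t(z)=\sum_{j\in\Z}c_j(t)\,z^{i(t+j\theta)},\qquad
  |c_j(t)|\le C_Ne^{-N|j|}\quad\forall\;N .$$
The series converges uniformly on sectors and $\|B^{is}\|$ grows at most exponentially.
So $G_t(B)=\sum_jc_j(t)B^{i(t+j\theta)}$ is bounded uniformly in $t$. The remainder
$$r_n(z)=\sum_{k=-\infty}^n2^{ikt}g(2^{-k}z)-\frac{G_t(z)}{1+2^{-n}z}$$
satisfies $|r_n(z)|\le C\min(|2^{-n}z|,|2^{-n}z|^{-1})$ on $\Sigma_\omega$, for any
$\omega<\pi$. Hence $r_n(B)$ is uniformly bounded by \eqref{eq:dunford}. Finally,
\eqref{eq:partial} equals
$$r_n(B)-r_0(B)+G_t(B)\big((1+2^{-n}B)^{-1}-(1+B)^{-1}\big).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:suff}
A couple with a dyadic resolution is a summand of a couple $\vec Y\in\Sec$. One can take
$\vec Y\in\Bip$ if the resolution is circular, and $\vec Y\in\Hol$ if it is
unconditional.
\end{proposition}
\begin{proof}
Let $\cM$ consist of the truncations $(\sigma_0,\dots,\sigma_n,0,\dots)$ of the
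sequences $\sigma$ admitted in Definition \ref{def:res} for the respective kind of
resolution. This set is closed under products. Let $Y_0$ be the completion of the
finitely supported sequences $y=(y_k)$ in $X_1$ under the norm
$$\|y\|=\sup_{m\in\cM}\;\max_{b=0,1}\Big\|\sum_km_k2^{-kb}y_k\Big\|_b .$$
Truncation and multiplication by an admitted $\sigma$ are contractions. In particular,
the coordinates form a Schauder decomposition of $Y_0$. Summation by parts shows that a
scalar null sequence $(\mu_k)$ acts as a multiplier of norm at most
$\sum_k|\mu_{k+1}-\mu_k|$; this familiar device is used, e.g., in \cite{BaCl}.

Let $B$ be the inverse of the multiplier $(2^{-k})$, and let $Y_1=\cD(B)$. The variation
of $\lambda/(\lambda-2^k)$ is at most $\int_0^\infty|\lambda||\lambda-s|^{-2}ds$, so $B$
is sectorial of angle zero. On finitely supported sequences $f(B)$ is multiplication by
$f(2^k)$. Thus $B^{it}$ is contractive in the circular case, and
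$\|f(B)\|\le\sup_k|f(2^k)|$ in the unconditional case.

Put $Ry=\sum_ky_k$. Then $\|Ry\|_0\le\|y\|$ and $\|Ry\|_1\le\|By\|$, so $R$ extends to a
morphism. Put $Jx=(\Delta_kx)_k$. Condition \eqref{eq:series} says precisely that, for
$x\in X_a$, the truncations of $(2^{ka}\Delta_kx)_k$ form a Cauchy sequence in $Y_0$.
By the Banach--Steinhaus theorem $J$ is a morphism, and $RJ=1$.
\end{proof}

For reflexive spaces, operators can be eliminated from part a) altogether. Let
$$K_r(x)=\inf\{\|x-v\|_0+r^{-1}\|v\|_1:\ v\in X_1\}.$$

\begin{corollary}\label{cor:ineq}
A couple of separable reflexive spaces is a summand of a couple in $\Sec$ if and only if
there is a $C$ such that, for all $r=2^k$, $k\ge0$,
$$\Big|\sum_if_i(x_i)\Big|\le C\Big(\sum_iK_r(x_i)\|f_i\|_{X_0^*}
   +r\sum_jK_r(y_j)\|g_j\|_{X_1^*}\Big)$$
whenever $\sum_ix_i\otimes f_i=\sum_jy_j\otimes g_j$ in the algebraic tensor product
$X_0\otimes X_0^*$.
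\end{corollary}
\begin{proof}
Up to the constant, \eqref{eq:ql} is equivalent to
\begin{equation}\label{eq:K}
 \|(1-P)x\|_0\le CK_r(x),\qquad\|Px\|_1\le CrK_r(x).
\end{equation}
Necessity follows from $\sum f_i(x_i)=\sum f_i((1-P)x_i)+\sum g_j(Py_j)$.

Conversely, the inequality bounds the trace on $X_0\otimes X_0^*$ by the sum of two
projective tensor seminorms. By the Hahn--Banach theorem, the trace is a sum of two
functionals, each bounded by one of these seminorms. By reflexivity, and since $X_0^*$
is dense in $X_1^*$, they have the form $f((1-P_k)x)$ and $f(P_kx)$ with $P_k$ as in
\eqref{eq:K}.

It remains to achieve strong convergence. For $v\in X_1$, the sequence $P_kv$ is bounded
in $X_1$ and tends to $v$ in $X_0$, hence weakly in $X_1$. Mazur's lemma and
separability give convex combinations $M_i$ of the $P_k$ with $M_i\to1$ strongly on
$X_1$. Let $i(k)\to\infty$ so slowly that, for large $k$, $M_{i(k)}$ involves only
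$P_0,\dots,P_k$. Then the operators $1-(1-P_k)(1-M_{i(k)})$ satisfy iii).
\end{proof}

\section{Sums of couples}\label{sec4}

This section provides the two constructions on which Section \ref{sec5} rests.

\subsection{Sums along a tree}

Given a tree $\cT$, call a subset of $\N^{<\N}$ \emph{admissible} if it has at most one
element or is a linearly ordered subset of $\cT$. Let $E_\cT$ be the completion of the
finitely supported functions on $\N^{<\N}$ under
$$\|\alpha\|=\sup\Big(\sum_i\Big(\sum_{s\in I_i}|\alpha_s|^2\Big)^2\Big)^{1/4},$$
the supremum being taken over finite families of disjoint admissible sets $I_i$.

This lattice is $2$-convex by Minkowski's inequality. It satisfies a lower $4$-estimate,
because subsets of admissible sets are admissible. Such a lattice has an equivalent
uniformly convex lattice norm \cite[1.f.7, 1.d.8, 1.f.1]{LiTz}. We also use Day's theorem
\cite{Day}: the sum, with respect to a uniformly convex sequence lattice, of spaces with
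a common modulus of convexity is uniformly convex, and its modulus depends only on the
given ones.

Let $\vec X^\nu$ and $\vec Y^\nu$, $\nu\ge0$, be finite-dimensional couples with the
following properties:
\begin{itemize}
\item[(A1)] The inclusions are uniformly bounded, and all the spaces have a common
 modulus of convexity.
\item[(A2)] There are uniformly bounded morphisms $J_\nu:\vec X^\nu\to\vec Y^\nu$ and
 $R_\nu:\vec Y^\nu\to\vec X^\nu$ with $R_\nu J_\nu=1$.
\end{itemize}
Let $\vec F$ be the $E_\cT$-sum of the couples $\vec Y^{|s|}$, $s\in\N^{<\N}$, and put
\begin{equation}\label{eq:XU}
 \vec X=\Big(\bigoplus_\nu\vec X^\nu\Big)_{\ell_2},\qquad\vec U=\ell_4(\vec F).
\end{equation}
By the results just quoted, these spaces have equivalent uniformly convex norms. For
fixed $\cT$, the constants and moduli depend only on the modulus in (A1).

The finitely supported vectors in $\vec X\oplus\vec U$ form a space of countable
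dimension that does not depend on $\cT$. The two norms of such a vector depend only on
the intersection of $\cT$ with a finite set. Hence $\vec X\oplus\vec U$ has a code that
depends continuously on $\cT$.

\begin{proposition}\label{prop:tree}
\begin{itemize}
\item[a)] If $\cT$ is ill-founded, then $\vec X\oplus\vec U\cong\vec U$, with constants
 depending only on the bounds in {\rm(A2)}.
\item[b)] If $\cT$ is well-founded, then every bounded operator from $U_0$ to $X_0$ or
 to $X_1$ is compact.
\end{itemize}
\end{proposition}
\begin{proof}
a) On functions supported by an infinite branch of $\cT$, the norm of $E_\cT$ is the
$\ell_2$-norm. So the $\ell_2$-sum of the $\vec Y^\nu$ is a summand of $\vec F$, and
(A2) gives $\vec F\cong\vec X\oplus\vec F'$. By Pe\l czy\'nski's decomposition argument,
$$\vec U\cong\ell_4(\vec X)\oplus\ell_4(\vec F')
  \cong\vec X\oplus\ell_4(\vec X)\oplus\ell_4(\vec F')\cong\vec X\oplus\vec U .$$

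b) Fix $b\in\{0,1\}$ and call a space \emph{small} if all operators from it to $X_b$ are
compact. We first show, as in Pitt's theorem, that an $\ell_4$-sum of small spaces is
small. A non-compact operator $S$ on such a sum would give unit vectors $u_k$ with
disjoint finite supports and $\inf\|Su_k\|>0$. The $u_k$ span $\ell_4$, so $Su_k\to0$
weakly. Since $X_b$ is an $\ell_2$-sum of finite-dimensional spaces, a gliding hump
argument yields a subsequence with $\|\sum_{k\le N}Su_k\|\ge cN^{1/2}$. This contradicts
$\|\sum_{k\le N}u_k\|=N^{1/4}$.

Let $F(s)\subset F_0$ consist of the vectors supported on $s$ and its extensions. Up to
a finite-dimensional summand, $F(s)$ is the $\ell_4$-sum of the $F(s')$, where $s'$ runs
through the immediate successors of $s$. If $s\notin\cT$, then $F(s)$ is an $\ell_4$-sum
of finite-dimensional spaces. Consequently, if $F(s)$ is not small, then $s\in\cT$ and
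some $F(s')$ is not small. As $\cT$ has no infinite branch, $F_0=F(\emptyset)$ is small,
and so is $U_0$.
\end{proof}

\subsection{Lacunary weights}

Given numbers $\kappa_n\ge1$, $n\ge1$, define recursively
\begin{equation}\label{eq:w}
 w_n=4^n\kappa_n\Big(1+\sum_{l<n}\kappa_lw_l\Big).
\end{equation}
Suppose that the two spaces of a couple have a common Schauder decomposition with
contractive coordinate projections $Q_n$, and that
\begin{equation}\label{eq:block}
 \kappa_n^{-1}w_n\|x\|_0\le\|x\|_1\le\kappa_nw_n\|x\|_0
 \qquad\text{on the range of }Q_n .
\end{equation}
Write $Q_{<n}=\sum_{l<n}Q_l$ and $Q_{>n}=\sum_{l>n}Q_l$. With $\eps_n=2^{-n}$,
$s_n=\eps_nw_n/\kappa_n$, and $t_n=\kappa_nw_n/\eps_n$, the triangle inequality gives
\begin{equation}\label{eq:gap}
\begin{aligned}
 \|Q_{<n}\|_{0\to1}&\le\eps_ns_n,&\qquad\|Q_n\|_{1\to0}&\le\eps_n/s_n,\\
 \|Q_n\|_{0\to1}&\le\eps_nt_n,&\|Q_{>n}\|_{1\to0}&\le\eps_n/t_n .
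\end{aligned}
\end{equation}

\section{Non-existence of Borel criteria}\label{sec5}

\begin{theorem}\label{thm:main}
With every tree $\cT$ one can associate couples $\vec Z$ and $\vec W$, with codes
depending continuously on $\cT$, such that each consists of two mutually isometric
superreflexive spaces and the following holds.
\begin{itemize}
\item[a)] $\vec Z$ is a couple of sequence lattices and a summand of a couple in $\Sec$.
 If $\cT$ is ill-founded, then $\vec Z\in\Sec$. If $\cT$ is well-founded, then
 $\vec Z\notin\Gen$.
\item[b)] $\vec W$ is a summand of a couple in $\Hol$. If $\cT$ is ill-founded, then
 $\vec W\in\Hol$. If $\cT$ is well-founded, then $\vec W\notin\Bip$.
\end{itemize}
\end{theorem}

Taking preimages under these continuous maps, we obtain:

\begin{corollary}\label{cor:borel}
Let $\mathsf K$ be one of $\Gen$, $\Sec$, $\Bip$, $\Hol$. There is no Borel set of codes
that contains a code of a couple of two isometric superreflexive spaces exactly when
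that couple belongs to $\mathsf K$.
\end{corollary}

Both parts of the theorem follow the same plan. We choose the $\vec Y^\nu$ so that
$\vec U$ in \eqref{eq:XU} is always realized by an operator, while $\vec X$ carries an
obstruction. An infinite branch allows $\vec U$ to absorb $\vec X$. Without one, the two
parts interact only through a compact operator, and the obstruction survives. In a) it
is the failure of the two norms to be uniformly isomorphic on certain ranges of scales.
In b) it is an angle.

\subsection{Generators and sectorial operators}\label{sec5.1}

Fix $N\ge1$ and let $D=\operatorname{diag}(2,4,\dots,2^N)$. For every $\nu$, let
$\vec X^\nu$ be $\C^N$ with the norms $\|x\|_{\ell_2}$ and $\|Dx\|_{\ell_4}$. Let
$\vec Y^\nu$ be the direct sum of $\vec X^\nu$ and of $\C^N$ with the norms
$\|x'\|_{\ell_4}$ and $\|Dx'\|_{\ell_2}$. Then (A1) and (A2) hold uniformly in $N$.
Denote the resulting couple $\vec X\oplus\vec U$ by $\vec L^N$. On it,
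$\|x\|_0\le\|x\|_1\le2^{N+1}\|x\|_0$.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[a)] If $\cT$ is ill-founded, there are operators $B_N$ on $L^N_0$ for which
 $\|B_Nx\|_0$ is equivalent to $\|x\|_1$ and \eqref{eq:sect} holds for each $\omega>0$,
 both uniformly in $N$.
\item[b)] If $\cT$ is well-founded and $S:L_1^N\to L_0^N$, $S':L^N_0\to L^N_1$ satisfy
 $S'S=1$, then $\|S\|\,\|S'\|\ge\frac12N^{1/4}$.
\end{itemize}
\end{lemma}
\begin{proof}
a) On $\vec Y^\nu$ put $B(x,x')=(Dx',2Dx'-Dx)$. Since
$\|\cdot\|_{\ell_4}\le\|\cdot\|_{\ell_2}$, the norm $\|By\|_0$ is uniformly equivalent to
$\|y\|_1$. On the $k$-th pair of coordinates, with $d=2^k$,
$$\lambda(\lambda+B)^{-1}=\frac{\lambda}{(\lambda+d)^2}
  \begin{pmatrix}\lambda+2d&-d\\ d&\lambda\end{pmatrix}.$$
For $|\arg\lambda|\le\pi-\omega$ the diagonal entries are bounded. The other two entries
are $O(\min(|\lambda|/d,d/|\lambda|))$, hence uniformly summable in $k$, so they act
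boundedly between $\ell_2$ and $\ell_4$ in either direction. The estimates pass to the
coordinatewise operator on $\vec U$. Now apply Proposition \ref{prop:tree}.a).

b) Let $S_{11}:X_1\to X_0$ and $S'_{11}:X_0\to X_1$ be the compressions of $S$ and $S'$.
By Proposition \ref{prop:tree}.b), $1-S'_{11}S_{11}$ is compact on $X_1$. Its
restriction to $X_1^\nu$ therefore has norm at most $\frac12$ for large $\nu$. Then
$S_{11}$ embeds $X_1^\nu=\ell_4^N$ in the Hilbert space $X_0$ with distortion at most
$2\|S\|\|S'\|$. The distance of $\ell_4^N$ from Hilbert space is $N^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}.a)}]
Fix a list $\vec M^1,\vec M^2,\dots$, in an order independent of $\cT$, that contains
each $\vec L^N$ once and each of the trivial couples $(L^N_a,L^N_a)$, $a=0,1$, infinitely
often. Put $\kappa_n=2^{N+1}$ if $\vec M^n=\vec L^N$, and $\kappa_n=1$ otherwise. With
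$w_n$ from \eqref{eq:w}, define $\vec Z$ by the norms
$$\|x\|_0^2=\sum_n\|x_n\|_{M_0^n}^2,\qquad\|x\|_1^2=\sum_nw_n^2\|x_n\|^2_{M_1^n}.$$
Both spaces are superreflexive sequence lattices. Both are isometric to the $\ell_2$-sum
of infinitely many copies of all the $L_a^N$. The code depends continuously on $\cT$.

If $\cT$ is ill-founded, take the direct sum of the operators $w_nB_N$ on the blocks
$\vec L^N$ and $w_n$ on the trivial blocks. It is sectorial of angle zero with domain
$Z_1$, so $\vec Z\in\Sec$. For arbitrary $\cT$, the same construction applies once every
$\vec X^\nu$ is enlarged to $\vec Y^\nu$. Hence $\vec Z$ is a summand of a couple in
$\Sec$.

Let $\cT$ be well-founded and assume $\vec Z\in\Gen$. Take $B$ as in \eqref{eq:ql} and
write $P_r=r(r+B)^{-1}$. Fix $n$, abbreviate $\eps=\eps_n$, $s=s_n$, $t=t_n$, and put
$\Pi=(1-P_s)P_t$. With $C$ independent of $n$,
$$\|B\Pi\|_{1\to0}+\|B^{-1}\Pi\|_{0\to1}\le C,\qquad
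  \|B\Pi\|_{1\to1}\le Ct,\qquad\|B^{-1}\Pi\|_{1\to1}\le C/s .$$
So $S=Q_nB\Pi:Q_nZ_1\to Q_nZ_0$ and $S'=Q_nB^{-1}\Pi:Q_nZ_0\to Q_nZ_1$ are uniformly
bounded. Since $1-\Pi^2=(1+\Pi)(1-P_t+P_tP_s)$, on $Q_nZ_1$ we have
\begin{align*}
 1-S'S={}&Q_n(1+\Pi)(1-P_t)+Q_n(1+\Pi)P_tP_sQ_n\\
        &+Q_nB^{-1}\Pi\,Q_{<n}B\Pi+Q_nB^{-1}\Pi\,Q_{>n}B\Pi .
\end{align*}
By \eqref{eq:ql} and \eqref{eq:gap}, the $1\to1$ norms of the four terms are bounded by
constant multiples of $\eps t\cdot t^{-1}$, $s\cdot\eps/s$, $s^{-1}\cdot\eps s$, and
$(\eps/t)\cdot t$, respectively. Thus $\|(S'S)^{-1}\|\le2$ for large $n$. The identity of
$M_1^n$ then factors through $M_0^n$ with a constant independent of $n$; the weight
$w_n$ cancels in the product of the two norms. This contradicts Lemma \ref{lem:L}.b).
\end{proof}

\subsection{Couples of holomorphic functions}\label{sec5.2}

Let $\Omega_h=\{z:|\im z|<h\}$, and fix a dense sequence of distinct points
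$z_1,z_2,\dots$ in $\Omega_2$. For a finite-dimensional Hilbert space $\cK$, let
$H_m(\cK)$ be $\cK^m$ with the Hilbert norm
$$\|h\|=\min\big\{\|f\|_{L_2(\Omega_3,\cK)}:\ f\text{ holomorphic},\
   f(z_j)=h(j)\text{ for }j\le m\big\}.$$
We write $H_m=H_m(\C)$. The mean value inequality gives $|h(j)|\le\|h\|$.

Enumerate the pairs $(m,M)\in\N^2$ by $\nu\ge0$. Split $\N$ into consecutive intervals
$\Gamma_\nu$ of length $M^m$, and identify $\Gamma_\nu$ with the cube $\{1,\dots,M\}^m$.
A \emph{$j$-line} is a set of $M$ points of the cube that differ only in the $j$-th
coordinate. Let $X^\nu_0(\cK)$ be the space of families $x=(x_n)_{n\in\Gamma_\nu}$ in
$H_m(\cK)$ with the norm
\begin{equation}\label{eq:norm}
 \|x\|_0^2=\sum_n\|x_n\|^2+\sum_{j=1}^m2^{-j}\sum_{j\text{-lines }L}
   \Big(\sum_{n\in L}|x_n(j)|^{3/2}\Big)^{4/3}.
\end{equation}
These spaces embed isometrically in $\ell_2(\ell_{3/2}(\ell_2))$, so they have a common
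modulus of convexity. The decomposition according to $n$ is $1$-unconditional. A vector
with a single non-zero component $h$ has norm between $\|h\|$ and $\sqrt2\|h\|$. Moreover,
a bounded holomorphic function $\Phi:\Omega_3\to\cL(\cK,\cK')$ acts by
$x_n(j)\mapsto\Phi(z_j)x_n(j)$, with norm at most $\sup\|\Phi\|$.

Let $D$ be the operator $h(j)\mapsto e^{z_j}h(j)$ on $H_m$. For weights $w_n$ specified
below, define $\vec X^\nu$ by
$$X_0^\nu=X_0^\nu(\C),\qquad\|x\|_1=\|(w_nDx_n)_n\|_0 .$$
For an integer $N=N(m)$, also specified below, let $Y_0^\nu=X_0^\nu(\C^{2N+1})$. Its
elements are families $y_{n,k}\in H_m$ with $n\in\Gamma_\nu$ and $|k|\le N$. Put
$$(B_\nu y)_{n,k}=w_ne^ky_{n,k},\qquad\|y\|_1=\|B_\nu y\|_0 .$$
Multiplying the $y_{n,k}$ by scalars of modulus at most one is a contraction. Hence
\begin{equation}\label{eq:calc}
 \|f(B_\nu)\|\le\sup_{n,k}|f(w_ne^k)| .
\end{equation}

\begin{lemma}\label{lem:A}
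The numbers $N(m)$ and $w_n$ can be chosen so that {\rm(A1)} and {\rm(A2)} hold,
$w_ne^k\ge1$ for $|k|\le N$, and $\vec X$ satisfies \eqref{eq:gap}, where $Q_n$ is the
projection onto the $n$-th component.
\end{lemma}
\begin{proof}
Let $\chi(z)=\pi^{-1/2}\int_0^1e^{-(z-s)^2}ds$, so that $\sum_{k\in\Z}\chi(z-k)=1$. Put
$$\alpha_k(z)=\chi(z-k)e^{(z-k)^2/2},\qquad\beta_k(z)=e^{-(z-k)^2/2}.$$
On $\Omega_3$, both are $O(e^{-(\re z-k)^2/4})$. Let $J_\nu$ be the action of the column
$(\alpha_k)_{|k|\le N}$, and $R'_\nu$ that of the row $(\beta_k)_{|k|\le N}$. This column
and row, as well as $(e^{k-z}\alpha_k)$ and $(e^{z-k}\beta_k)$, are bounded on $\Omega_3$
uniformly in $N$. So $J_\nu$ and $R'_\nu$ are uniformly bounded in both norms, whatever
the weights are.

The product $R'_\nu J_\nu$ multiplies $x_n(j)$ by $\sum_{|k|\le N}\chi(z_j-k)$, which
tends to $1$ as $N\to\infty$. Since $H_m$ is finite-dimensional, there is an $N=N(m)$
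with $\|1-R'_\nu J_\nu\|_{0\to0}\le\frac12$ for all $M$. The same bound holds in the
other norm, because $R'_\nu J_\nu$ commutes with $D$ and the weights. Now (A2) holds with
$R_\nu=(R'_\nu J_\nu)^{-1}R'_\nu$.

Finally, for $n\in\Gamma_\nu$ let
$\kappa_n=\max(e^{N(m)},\sqrt2\|D\|,\sqrt2\|D^{-1}\|)$, and define $w_n$ by
\eqref{eq:w}. Then \eqref{eq:block} holds and $w_ne^k\ge1$. The inclusion of $\vec X^\nu$
has norm at most $\sum_n\kappa_n/w_n\le1$, and that of $\vec Y^\nu$ has norm at most $1$
by \eqref{eq:calc}.
\end{proof}

Let $\vec W=\vec X\oplus\vec U$ be the couple \eqref{eq:XU} for these data. By the
definition of the norms, $W_1$ is isometric to $W_0$. By \eqref{eq:calc}, both $\vec U$
and the $\ell_2$-sum of the $\vec Y^\nu$ belong to $\Hol$. So $\vec W$ is a summand of a
couple in $\Hol$. If $\cT$ is ill-founded, then $\vec W\in\Hol$ by Proposition
\ref{prop:tree}.a).

\subsection{The angle obstruction}\label{sec5.3}

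It remains to treat a well-founded $\cT$. Assume that $\vec W\in\Bip$. Then $W_1=\cD(B)$,
where $B$ has bounded imaginary powers and angle less than some $\omega<\pi/2$. From $B$
we shall extract a holomorphic map of $\Omega_2$ into $\overline{\Omega}_\omega$ that
moves real parts by a bounded amount, and no such map exists. Below, $C$ may depend on
$B$, but not on $m$, $n$, or $j$.

\begin{lemma}\label{lem:loc}
For $\tau>0$, $v\in W_1$, $f\in W_0^*$, and $|\re\zeta|\le\frac12$,
$$|f((B/\tau)^\zeta v)|\le Ce^{\omega|\im\zeta|}
  \big(\|f\|_{W_0^*}+\tau\|f\|_{W_1^*}\big)\big(\|v\|_0+\tau^{-1}\|v\|_1\big).$$
\end{lemma}
\begin{proof}
Put $B_\tau=B/\tau$. Splitting $x=B_\tau(1+B_\tau)^{-1}x+(1+B_\tau)^{-1}x$, we find
$$|f(x)|\le C\big(\|f\|_{W_0^*}+\tau\|f\|_{W_1^*}\big)\|B_\tau(1+B_\tau)^{-1}x\|_0 .$$
For $x=B_\tau^\zeta v$ the last vector is $g(B_\tau)(1+B_\tau)v$, where
$g(z)=z^{1+\zeta}(1+z)^{-2}$. Now apply \eqref{eq:dunford}.
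\end{proof}

\begin{proposition}\label{prop:ell}
There is a $K$ such that, for every $m$, one can find $\ell_1,\dots,\ell_m\in\C$ with
\begin{equation}\label{eq:ell}
 |\im\ell_j|\le\omega,\qquad|\re\ell_j-\re z_j|\le K,
\end{equation}
and $\|\operatorname{diag}(e^{it\ell_j})\|_{\cL(H_m)}\le\sqrt2\,\|B^{it}\|$ for all
real $t$.
\end{proposition}
\begin{proof}
Fix $m$, and consider only indices $n$ in the cubes $\{1,\dots,M\}^m$, $M\in\N$. Let
$\iota_n:H_m\to W_1$ and $q_n:W_0\to H_m$ be the coordinate maps, so that
$Q_n=\iota_nq_n$. Define
$$u_n(\zeta)=q_n(B/w_n)^\zeta\iota_n\in\cL(H_m),\qquad|\re\zeta|<\tfrac12 .$$
These functions are holomorphic, with $u_n(0)=1$ and $\|u_n(it)\|\le\sqrt2\|B^{it}\|$.
By Lemma \ref{lem:loc} with $\tau=w_n$, they are locally bounded, uniformly in $n$.

\emph{Step 1: the group law.} Let $Q_U$ be the projection onto $\vec U$. For real $s,t$,
$$u_n(is+it)-u_n(is)u_n(it)
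  =w_n^{-i(s+t)}\,q_nB^{is}(Q_{<n}+Q_{>n}+Q_U)B^{it}\iota_n .$$
The imaginary powers are bounded on $W_0$ and on $W_1$. By \eqref{eq:gap}, the first two
terms are therefore bounded by multiples of
$\|Q_n\|_{1\to0}\|Q_{<n}\|_{0\to1}\le4^{-n}$ and
$\|Q_{>n}\|_{1\to0}\|Q_n\|_{0\to1}\le4^{-n}$. By Proposition \ref{prop:tree}.b),
$(1-Q_U)B^{is}Q_U$ is compact. As $q_n\to0$ strongly, $\|q_nB^{is}Q_U\|\to0$. So the
whole difference tends to zero as $n\to\infty$.

\emph{Step 2: the off-diagonal entries.} Let $e_1,\dots,e_m$ be the standard basis of
$\C^m$. Fix a real $t$ and indices $l\neq j$. For a $j$-line $L$ put
$x=\sum_{n\in L}\iota_ne_l$. Every $l$-line meets $L$ at most once, so \eqref{eq:norm}
gives $\|x\|_0\le C_mM^{1/2}$, with $C_m$ independent of $M$. The operators
$\Theta=\sum_{n\in L}\pm Q_n$ are contractions, and the average of
$\Theta B^{it}\Theta x$ over all signs is
$\sum_{n\in L}w_n^{it}\iota_nu_n(it)e_l$. Retaining in \eqref{eq:norm} only the term that
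belongs to $L$, we obtain
$$2^{-j/2}\Big(\sum_{n\in L}|(u_n(it)e_l)(j)|^{3/2}\Big)^{2/3}
  \le C_m\|B^{it}\|M^{1/2}.$$
The $j$-lines partition the cube. Hence the mean of $|(u_n(it)e_l)(j)|^{3/2}$ over the
cube is $O(M^{-1/4})$.

Finitely many such means are simultaneously small for large $M$. We can therefore choose
a sequence $n\to\infty$ along which all off-diagonal entries of $u_n(it)$ tend to zero
for every rational $t$. By Montel's theorem a subsequence converges locally uniformly to
a holomorphic function $u$. By Step 1, $u(it)$ is a continuous one-parameter group of
diagonal matrices. Thus $u(\zeta)=\operatorname{diag}(e^{\zeta\ell_j})$ with certain
$\ell_j\in\C$, and the asserted norm estimate holds.

\emph{Step 3: location of the $\ell_j$.} Put $\xi=\re z_j$, and let $h\in H_m$ be the
restriction of $e^{-(z-z_j)^2}$. Then $h(j)=1$, $\|h\|\le C$, and $\|Dh\|\le Ce^\xi$.
Let
$$\tau=w_ne^\xi,\qquad v=\iota_nh,\qquad f(x)=(q_nx)(j).$$
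We have $\|v\|_0+\tau^{-1}\|v\|_1\le C$. Also $|f(x)|\le\|x\|_0$ and
$\tau|f(x)|=|(w_nDq_nx)(j)|\le\|x\|_1$. Lemma \ref{lem:loc} gives
$|e^{-\zeta\xi}(u_n(\zeta)h)(j)|\le Ce^{\omega|\im\zeta|}$, and in the limit
$$|e^{\zeta(\ell_j-\xi)}|\le Ce^{\omega|\im\zeta|},\qquad|\re\zeta|<\tfrac12 .$$
Taking $\zeta=\pm\frac14$, and then $\zeta=it$ with $t\to\pm\infty$, proves
\eqref{eq:ell}.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{thm:main}.b)}]
Denote the numbers from Proposition \ref{prop:ell} by $\ell_j^{(m)}$. Along a subsequence
of $m$, they converge for each $j$ to limits $\ell_j$ satisfying \eqref{eq:ell}. Fix
$t>0$ with $tK<\pi/2$. Apply $\operatorname{diag}(e^{it\ell_j^{(m)}})$ to the restriction
of $e^{-z^2}$. This yields holomorphic functions $f_m$, bounded in $L_2(\Omega_3)$, with
$$f_m(z_j)=e^{it\ell^{(m)}_j}e^{-z_j^2},\qquad j\le m .$$
By Montel's theorem there is a holomorphic $\Phi$ on $\Omega_2$ with
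$\Phi(z_j)=e^{it\ell_j}$ for all $j$.

The $z_j$ are dense, so $\Phi(z)e^{-it\re z}$ takes its values in the compact set
$\{e^{it\lambda}:|\re\lambda|\le K,\ |\im\lambda|\le\omega\}$, which lies in the open
right half-plane. Using the principal logarithm, put
$$\ell(z)=\re z+(it)^{-1}\log\big(\Phi(z)e^{-it\re z}\big).$$
This function is continuous and $e^{it\ell}=\Phi$, so it is holomorphic. On $\Omega_2$ it
satisfies $|\im\ell|\le\omega$ and $|\re\ell(z)-\re z|\le K$. Choose $\omega<h<2$.
Integrating $\partial_x\re\ell=\partial_y\im\ell$ over $[0,\rho]\times[-h,h]$ gives
$$2h(\rho-2K)\le2\omega\rho\qquad\forall\;\rho>0 ,$$
which is absurd. Hence $\vec W\notin\Bip$.
\end{proof}

\section{Example: Couples of function lattices}\label{sec6}

By a \emph{function lattice} we mean a Banach space $X$ of measurable functions on a
$\sigma$-finite measure space that contains a strictly positive function, and in which
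$|x|\le|y|$, $y\in X$, implies $x\in X$ and $\|x\|\le\|y\|$. In a reflexive function
lattice, bounded increasing sequences converge in norm. The next theorem combines
Theorem \ref{thm:summand} with a standard averaging argument. Changes of weight play a
similar role in Kalton's study \cite{Kalt} of complex interpolation of such lattices.

\begin{theorem}\label{thm:lattice}
For a couple $\vec X$ of reflexive function lattices on the same measure space, with the
natural inclusion, the following are equivalent:
\begin{itemize}
\item[i)] $\vec X\in\Hol$;
\item[ii)] $\vec X\in\Bip$;
\item[iii)] $\vec X$ is a summand of a couple in $\Bip$;
\item[iv)] $X_1=\{x:wx\in X_0\}$ for some measurable function $w\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
If iv) holds, multiplication by $w^2$ has a bounded $H_\infty$-calculus and its square
root has domain $X_1$. So only iii)$\Rightarrow$iv) needs proof.

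Let $\mathfrak m$ be an invariant mean on the abelian group of unimodular measurable
functions $u$. For $S\in\cL(X_1,X_0)$, reflexivity allows us to define
$\overline S\in\cL(X_1,X_0)$ by
$$f(\overline Sv)=\mathfrak m\big(u\mapsto f(u^{-1}Suv)\big),\qquad f\in X_0^* .$$
The vector $\overline Sv$ lies in the closed convex hull of the $u^{-1}Suv$, and closed
balls of $X_1$ are closed in $X_0$. Hence averaging increases none of the norms
$\|\cdot\|_{a\to b}$. The operator $\overline S$ commutes with all $u$, hence with
$L_\infty$. It is therefore multiplication by $\overline Se/e$, where $e\in X_1$ is
strictly positive.

Let $(\Delta_k)$ be a circular dyadic resolution, and let $\overline{\Delta_k}$ be
multiplication by $d_k$. By the Banach--Steinhaus theorem, the partial sums in
\eqref{eq:series} are uniformly bounded as operators. So the functions
$$p_n^\pm(\zeta)=\sum_{k\le n}\zeta^k2^{\pm k}d_k,\qquad|\zeta|=1,$$
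are uniformly bounded multipliers $X_1\to X_0$ and $X_0\to X_1$, respectively. The
function $\max_{k\le n}2^{\pm k}|d_k|$ is dominated by the mean of $|p_n^\pm(\zeta)|$
over the $(n+1)$-th roots of unity. Letting $n\to\infty$, we see that
$w^\pm=\sup_k2^{\pm k}|d_k|$ satisfy
$$\|w^+v\|_0\le C\|v\|_1,\qquad\|w^-x\|_1\le C\|x\|_0 .$$
Since $\|\Delta_k\|_{1\to0}\le C2^{-k}$, the series $\sum\Delta_k$ converges to the
inclusion in $\cL(X_1,X_0)$. Therefore $\sum d_k=1$ almost everywhere, and
$$1\le\sum_k\min(2^{-k}w^+,2^kw^-)\le4\sqrt{w^+w^-}.$$
If $w^+x\in X_0$, it follows that $|x|\le16\,w^-w^+|x|\in X_1$. Thus iv) holds with
$w=1+w^+$.
\end{proof}

To illustrate the results, let $\ell_p(2^k)$ be the space of sequences with
$(2^kx_k)\in\ell_p$. The couple $(\ell_2,\ell_4(2^k))$ does not belong to $\Gen$, as its
two spaces are not isomorphic. Its direct sum with $(\ell_4,\ell_2(2^k))$ belongs to
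$\Sec$, by the computation in Lemma \ref{lem:L}.a). By Theorem \ref{thm:lattice}, this
sum is not a summand of any couple in $\Bip$. Finally, Theorem \ref{thm:main}.a) shows
that $\Sec$ and $\Gen$ have no Borel description even among lattices, and Theorem
\ref{thm:main}.b) shows that iii) does not imply ii) for general superreflexive couples.

\end{document}
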